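\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{Sharper Bounds for Balanced Voronoi Partitions\\ and Self-Approaching Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How evenly can a finite set $X\subseteq\R^d$ be split by the bisector of two of its own points? Conroy, Daneshvaramoli, Musco, Musco, and Spalding-Jamieson recently proved that the smaller side can always be made to hold a $1/(32d)$ fraction of $X$, and gave sets for which $1/(2d)$ cannot be exceeded.

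We raise the guarantee to $1/(5d)$ for all point sets. For point sets with aspect ratio $2^{o(d)}$ we find the optimal constant: the worst-case balance is $(1+o(1))/d$, and this is false for every larger range of aspect ratios. Both results come from a lossless reduction to a one-sided version of \emph{self-approaching sequences} (SASs). Along the way, we lower the bound on the length of an SAS in $\R^d$ from $8d$ to $4.04d+1$.

The known examples suggest that in general the longest SAS has length $2d+1$ and the worst balance is $1/(2d+1)$. We disprove both statements with an SAS of length $2d+\lfloor d/27\rfloor+1$. The exact constant for unrestricted point sets remains open.
\end{abstract}

\section{Introduction}

This paper is about the constants in two extremal problems introduced by Conroy et al.~\cite{CDMMS}. Let $X$ be a set of $n\ge2$ points in a metric space with distance $D$. For distinct $a,b\in X$, let $S(a,b)$ consist of the points of $X$ that are closer to $a$ than to $b$, where a tie goes to whichever of $a,b$ has the smaller ID.

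\begin{definition}[Balance]
The \emph{balance} of $X$ is
\[
 \alpha(X):=\frac1n\,\max_{a\ne b\in X}\ \min\{|S(a,b)|,|S(b,a)|\}.
\]
\end{definition}

The main theorem of \cite{CDMMS} is that $\alpha(X)\ge1/(32d)$ for all $X$ in $d$-dimensional Euclidean space. The order $1/d$ is correct, which leaves:

\begin{question}\label{q:constant}
What is the best constant in the bound $\alpha(X)=\Omega(1/d)$?
\end{question}

The known hard instances have the following form.

\begin{definition}[Self-Approaching Sequence]\label{def:sas}
Distinct points $(x_1,\ldots,x_m)$ form an \emph{SAS} if $D(x_k,x_j)\le D(x_k,x_i)$ whenever $i<j$ and $k\ne i$. The SAS is \emph{strict} if all of these inequalities are strict. We write $L_d$ for the greatest length of an SAS in Euclidean $\R^d$.
\end{definition}

If IDs decrease along an SAS, then $S(x_i,x_j)=\{x_i\}$ for all $i<j$, so the balance is $1/m$. It is shown in \cite{CDMMS} that $2d\le L_d\le8d$ (their proof gives $7d+1$). The lower bound is the sequence $e_1,-\frac12e_1,\frac14e_2,-\frac18e_2,\ldots$, and appending the origin brings its length to $2d+1$. This example looks extremal, since $\R^d$ contains at most $2d$ nonzero vectors with pairwise nonpositive inner products \cite{Rankin}.

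\begin{question}\label{q:exact}
Is $L_d=2d+1$? Does every $X\subseteq\R^d$ have balance at least $1/(2d+1)$?
\end{question}

\subsection{Our Contributions}

We narrow the gap in Question~\ref{q:constant} from a factor of $16$ to less than $2.5$, close it for sets of subexponential aspect ratio, and answer Question~\ref{q:exact} negatively. From now on, $\R^d$ always carries the Euclidean norm $\norm{\cdot}$. Our positive results use only the SAS conditions in which the base point comes first.

\begin{definition}[One-Sided SAS]
Distinct points $(x_1,\ldots,x_m)$ form a \emph{one-sided SAS} if $D(x_k,x_{j+1})\le D(x_k,x_j)$ whenever $k<j<m$.
\end{definition}

Every SAS is a one-sided SAS, and so is every subsequence of a one-sided SAS. The weaker condition is still enough for a linear bound.

\begin{theorem}[Euclidean Length Bounds]\label{thm:length}
Every one-sided SAS in $\R^d$ has length at most $5d$. Moreover, $L_d\le\frac{121}{30}d+1<4.04d+1$.
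\end{theorem}

The reduction of \cite{CDMMS} from partitions to SASs loses a factor of $4$. With one-sided SASs, nothing is lost.

\begin{theorem}[Lossless Reduction]\label{thm:reduction}
In any metric space, every finite set $X$ of at least two points contains a one-sided SAS of length at least $1/\alpha(X)$.
\end{theorem}

These two theorems immediately give our general guarantee.

\begin{theorem}[Improved Balanced Partitioning Bound]\label{thm:main}
Every finite $X\subseteq\R^d$ with at least two points has $\alpha(X)\ge\frac1{5d}$.
\end{theorem}

\subsubsection{The Optimal Constant for Subexponential Aspect Ratio}

The \emph{aspect ratio} $\Delta(X)$ is the largest distance in $X$ divided by the smallest nonzero one. The example of length $2d+1$ has aspect ratio $2^{\Theta(d)}$. We show that without such a range of scales, no set is asymptotically harder to split than a regular simplex.

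\begin{theorem}[Aspect Ratio Partitioning Bound]\label{thm:aspect}
For every $\eps\in(0,1)$ and every finite $X\subseteq\R^d$ with at least two points,
\[
 \alpha(X)\ge\frac1{(1+\eps)d+\poly(1/\eps)\cdot\log(2\Delta(X))}.
\]
\end{theorem}

Both the leading constant and the range in which it applies are best possible.

\begin{corollary}[Sharp Threshold]\label{cor:threshold}
Let $\Delta_1,\Delta_2,\ldots\ge1$. The worst-case balance over sets $X\subseteq\R^d$ with $\Delta(X)\le\Delta_d$ is $(1+o(1))/d$ if and only if $\log\Delta_d=o(d)$.
\end{corollary}

\subsubsection{Longer Self-Approaching Sequences}

A regular simplex and a family of geometrically shrinking points can occupy the same dimensions. Exploiting this, we find an SAS of $56$ points in $\R^{27}$, and hence:

\begin{theorem}[Improved SAS Lower Bound]\label{thm:lower}
For every $d$, there is a strict SAS of length $2d+\lfloor d/27\rfloor+1$ in $\R^d$. Its balance is the reciprocal of this length.
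\end{theorem}

So the reciprocal of the worst-case balance lies between $(2+\frac1{27})d$ and $5d$. We do not determine the constant within this interval.

\subsubsection{Application to Navigable Search Graphs}

By \cite[Section~4]{CDMMS}, if all subsets of $X$ with at least two points have balance at least $\alpha$, then there is a graph on $X$ of out-degree at most two in which their opportunistic greedy search reaches any target within $2\lceil\ln n/\alpha\rceil+1$ steps. Theorem~\ref{thm:main} therefore reduces their bound of $64d\ln n+3$ steps to $10d\ln n+3$. For aspect ratio $2^{o(d)}$, Theorem~\ref{thm:aspect} gives $(2+o(1))d\ln n$.

\subsection{Related Work}

\noindent\textbf{Balanced Voronoi Partitions.}
The closest work is \cite{CDMMS}, which contains the best previous bounds that we know of. We take three ideas from it: the ordering of a badly balanced set (Proposition~\ref{prop:order}), the comparison of trace and Frobenius norm for the steps of a sequence, and a bound on the sum of squared distances to successive bisectors. Lemma~\ref{lem:bisector} is a weighted strengthening of the case of that bound that we need, with a different proof. The authors mention that their Lean formalization improves some constants, without listing them, and our comparisons are with the constants in their paper. Since $L_d\ge2d$, no bound on $L_d$ combined with their factor-$4$ reduction can guarantee balance above $1/(8d)$.

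\step{Obtuse and Nearly Equilateral Sets.}
An SAS with widely separated scales resembles a system of pairwise obtuse vectors \cite{Rankin}. An SAS with a single scale is nearly equilateral, and such sets are studied through the rank of perturbed identity matrices \cite{Alon}. Our weights interpolate between these two regimes. They arise from a line-search recursion in the style of Gilbert's algorithm for the nearest point of a convex hull \cite{Gilbert}.

\step{Ordinal Embeddings.}
Bounding $L_d$ amounts to finding the dimension needed to realize one particular partial order on pairwise distances. The dimension needed for typical or worst-case orders is studied in \cite{BL,AM}. Those results give no lower bound for a prescribed order such as ours.

\section{Reductions from Balanced Partitions to One-Sided SASs}

In this section $X$ is a set of $n\ge2$ points in an arbitrary metric space, and $M:=\alpha(X)\,n$, a positive integer. We first prove Theorem~\ref{thm:reduction}, and then refine it for use in Section~\ref{sec:aspect}. Both arguments begin with the following fact, whose short proof we recall.

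\begin{proposition}[Ordering {\cite[Section~2]{CDMMS}}]\label{prop:order}
If $M<n/3$, then $X$ can be linearly ordered so that $|S(a,b)|\le M$ whenever $a$ precedes $b$.
\end{proposition}
\begin{proof}
For each pair, exactly one of $S(a,b)$ and $S(b,a)$ has size at most $M$. If the resulting relation were not transitive, then for some $a,b,c$ the sets $S(a,b),S(b,c),S(c,a)$ would each have fewer than $n/3$ points. But these three sets cover $X$.
\end{proof}

\subsection{A Lossless Greedy Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Any two points form a one-sided SAS, as do any three if the farthest pair is listed first. This settles the case $M\ge n/3$. Otherwise, order $X$ by Proposition~\ref{prop:order}.

Let $p_0$ be the last point of $X$ and let $F_0=X\setminus\{p_0\}$. As long as $F_{t-1}$ is nonempty, let $p_t$ be its last point and set
\[
 F_t:=F_{t-1}\setminus S(p_t,p_{t-1}).
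\]
Since $p_t\notin F_t$, each chosen point precedes the one chosen before it. Thus each round removes at most $M$ points. If $F_T$ is the first empty set, then $n\le TM+1\le(T+1)M$.

For $u>t\ge1$ we have $p_u\in F_t$, so $D(p_u,p_{t-1})\le D(p_u,p_t)$. Hence $(p_T,\ldots,p_0)$ is a one-sided SAS, of length $T+1\ge n/M$.
\end{proof}

\subsection{A Reduction to Layered Sequences}

Theorem~\ref{thm:reduction} alone cannot yield Theorem~\ref{thm:aspect}, because $e_1,-e_1,\ldots,e_d,-e_d$ is a one-sided SAS with aspect ratio at most $\sqrt2$. We show that, at the cost of a constant number of points per scale, the sequence can be made locally equilateral.

\begin{definition}[Layered Sequence]
A sequence is \emph{$(K,b)$-layered} if it can be cut into at most $K$ consecutive \emph{runs}, with \emph{scales} $\sigma_r>0$ satisfying $\sigma_r\ge(1+1/b)\sigma_{r+1}$, so that any two distinct points of run $r$ are at distance between $\sigma_r$ and $(1+1/b)\sigma_r$.
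\end{definition}

\begin{lemma}[Layered Reduction]\label{lem:layered}
Let $b\ge1$ and $K=1+\lfloor\log_{1+1/b}\Delta(X)\rfloor$. Then $X$ contains a $(K,b)$-layered one-sided SAS of length at least $1/\alpha(X)-35K$.
\end{lemma}
\begin{proof}
We may assume $M<n/3$ and order $X$ by Proposition~\ref{prop:order}. Discard fewer than $10M$ points and cut the rest into consecutive intervals $W_1,W_2,\ldots$ of size $10M$. Let $\mu_t$ be the smallest median of $D(x',y')$ for independent uniform $x',y'\in W_t$. It is a nonzero distance of $X$, since $\Pr[x'=y']\le1/10$.

\step{Concentration of Distances.} We claim that:
\begin{enumerate}
\item[(a)] if $y$ comes after $W_t$, at most $5M/2$ points $x$ after $W_t$ have $D(x,y)>\mu_t$;
\item[(b)] if $y$ comes before $W_t$, at most $5M/2$ points $x$ before $W_t$ have $D(x,y)<\mu_t$.
\end{enumerate}
Fix a point $x$ counted in (a). With probability at least $\frac12-\frac1{10}=\frac25$, we have both $D(x',y')\le\mu_t$ and $y'\notin S(x',x)$. In this event $D(x,y')\le D(x',y')\le\mu_t<D(x,y)$, so $x\in S(y',y)$. As $|S(y',y)|\le M$ always, (a) follows by taking expectations. Similarly, for $x$ counted in (b), with probability at least $\frac25$ we have $D(x',y')\ge\mu_t$ and $y'\notin S(x,x')$. Then $D(x,y')\ge\mu_t>D(x,y)$, so $x\in S(y,y')$, and (b) follows.

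By (a), at most a quarter of the ordered pairs in $W_{t+1}$ have distance above $\mu_t$. Hence $\mu_{t+1}\le\mu_t$. Cover the nonzero distances of $X$ by $K$ consecutive ranges $[\sigma,(1+1/b)\sigma)$, and group the $W_t$ by the range containing $\mu_t$. Each group is contiguous. Discard the first and last $W_t$ of each group, and call the remaining sets $Y_1,Y_2,\ldots$, with corresponding scales $\sigma_1>\sigma_2>\cdots$.

Call two points of $Y_r$ \emph{near} if their distance is below $\sigma_r$, and \emph{far} if it is above $(1+1/b)\sigma_r$. Applying (a) and (b) to the two discarded intervals, each point of $Y_r$ is near at most $5M/2$ points of $Y_r$, and far from at most $5M/2$.

\step{Greedy Selection.} Initially all points of $\bigcup_rY_r$ are \emph{live}. Whenever we choose a point $p$, we kill $S(p,p^-)$, where $p^-$ is the previously chosen point. The very first choice kills only itself. We process the sets $Y_r$ from last to first, skipping those with no live point:
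\begin{enumerate}
\item Choose the last live point of $Y_r$, and also kill all points of $Y_r$ near it.
\item While possible, choose the last live point of $Y_r$ that is not far from the most recently chosen point.
\item Kill the remaining points of $Y_r$. All of them are far from the most recently chosen point.
\end{enumerate}

The distances from a live point to the chosen points, in order of choice, are non-decreasing. So within $Y_r$, a point eligible in step 2 was also eligible for the preceding choice. It follows that each chosen point $p$ precedes $p^-$, and therefore $|S(p,p^-)|\le M$. The same monotonicity shows that the chosen points, in reverse order of choice, form a one-sided SAS.

A point chosen in step 2 is not near the first choice in $Y_r$ and not far from the latest one. By monotonicity once more, it is neither near nor far from any earlier choice in $Y_r$. Thus the sequence is $(K,b)$-layered. Finally, if $m$ points are chosen, counting discarded and killed points gives $n\le10M+20MK+5MK+mM$.
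\end{proof}

\section{Bounds on One-Sided Self-Approaching Sequences}\label{sec:length}

We now prove Theorem~\ref{thm:length}. Fix a one-sided SAS $(x_1,\ldots,x_{N+1})$ in $\R^d$, translated so that $x_{N+1}=0$. For $1\le k\le j\le N$, define
\[
 s_j:=x_j-x_{j+1},\qquad \ell_j:=\norm{s_j}^2,\qquad
 \delta_{kj}:=\tfrac12\left(\norm{x_k-x_j}^2-\norm{x_k-x_{j+1}}^2\right).
\]
We call $s_j$ the $j$th \emph{step}. Note that $\delta_{jj}=-\ell_j/2$, and that for $k<j$,
\begin{equation}\label{eq:gram}
 \delta_{kj}\ge0\qquad\text{and}\qquad\ip{s_k}{s_j}=\delta_{k+1,j}-\delta_{kj}.
\end{equation}

\subsection{Weighting the Steps}

We will compare the trace and Frobenius norm of the $d\times d$ matrix
\[
 H:=\sum_{k=1}^Nw_ks_ks_k^T.
\]
The argument of \cite{CDMMS} corresponds to $w_k=1/\ell_k$. We give a step more weight when the preceding steps have comparable length. Set $w_0=0$ and, for $k\ge1$,
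\[
 z_k:=w_{k-1}\ell_k,\qquad
 y_k:=\begin{cases}4/(4-z_k)&\text{if }z_k\le2,\\ z_k&\text{if }z_k>2,\end{cases}
 \qquad w_k:=\frac{y_k}{\ell_k}.
\]
Also let $\tau_k:=\min\{1,z_k/2\}$ and $\theta_k:=\min\{1,y_k/2\}$. Substituting in each of the two cases shows that, for $k\ge2$,
\begin{equation}\label{eq:weights}
 (1-\tau_k)\ell_k=\frac1{w_k}-\frac{\tau_k^2}{w_{k-1}}=\frac2{w_k}-\frac{2\tau_k}{w_{k-1}}
 \qquad\text{and}\qquad \tau_kw_k=\theta_kw_{k-1}.
\end{equation}

\begin{lemma}[Bounded Weights]\label{lem:weights}
For every $k$, we have $z_k\le4$, and hence $1\le y_k\le4$.
\end{lemma}
\begin{proof}
Let $v_1=s_1$ and $v_k=\tau_kv_{k-1}+s_k$. By induction, $x_{k+1}+v_k$ is a convex combination of $x_1,\ldots,x_k$. For $i<k$, the condition $\delta_{ik}\ge0$ says that $\ip{x_i-x_k}{s_k}\le-\ell_k/2$. Therefore $\ip{v_{k-1}}{s_k}\le-\ell_k/2$ for $k\ge2$. This gives $\norm{v_k}^2\le\tau_k^2\norm{v_{k-1}}^2+(1-\tau_k)\ell_k$, so $\norm{v_k}^2\le1/w_k$ by \eqref{eq:weights} and induction. Cauchy--Schwarz now yields $\ell_k^2/4\le\ell_k/w_{k-1}$, that is, $z_k\le4$. Finally, $z_1=0$.
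\end{proof}

For $1\le k\le N$, define
\[
 B_k:=\sum_{j>k}w_j\delta_{kj}^2,\qquad
 \beta_k:=\sum_{j>k}\tau_{k+1}\cdots\tau_j\,w_j\delta_{kj}
 =w_k\sum_{j>k}\theta_{k+1}\cdots\theta_j\,\delta_{kj},
\]
and let $\beta_0=0$. Since $\sum_{j>k}\delta_{kj}=(\ell_k-\norm{x_k}^2)/2$, for $1\le k<N$ we have
\begin{equation}\label{eq:beta}
 \theta_{k+1}w_k\delta_{k,k+1}\le\beta_k\le\frac{\theta_{k+1}}2\left(y_k-w_k\norm{x_k}^2\right).
\end{equation}
The distance from $x_k$ to the bisector of step $j$ is $\delta_{kj}/\sqrt{\ell_j}$. Our main lemma says that the squares of these distances remain summable after they are multiplied by $y_j$.

\begin{lemma}[Weighted Bisector Bound]\label{lem:bisector}
For every $1\le k\le N$, we have $w_kB_k\le y_k-\beta_k(2-\beta_k)$.
\end{lemma}

\subsection{Proof of the Length Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We have $\tr H=\sum_ky_k$. For every real $c$, expanding $\norm{H-\frac c2I}_F^2\ge0$ gives
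\begin{equation}\label{eq:trace}
 c\tr H-\norm H_F^2\le c^2d/4.
\end{equation}

\step{Bounding the Frobenius Norm.}
By \eqref{eq:gram}, $\ip{s_k}{s_j}^2\le\delta_{kj}^2+\delta_{k+1,j}^2$ for $j\ge k+2$, while $\ip{s_k}{s_{k+1}}^2=(\delta_{k,k+1}+\ell_{k+1}/2)^2$. So for $k<N$,
\[
 \sum_{j>k}w_j\ip{s_k}{s_j}^2\le B_k+B_{k+1}+y_{k+1}\delta_{k,k+1}+\tfrac14y_{k+1}\ell_{k+1}.
\]
Multiplying by $2w_k$, summing, and adding the diagonal terms,
\[
 \norm H_F^2\le\sum_{k=1}^N\left(y_k^2+\frac{y_kz_k}2+2\Big(1+\frac{z_k}{y_k}\Big)w_kB_k\right)
 +\sum_{k=1}^{N-1}2y_{k+1}w_k\delta_{k,k+1}.
\]
By \eqref{eq:beta}, the $k$th term of the last sum is at most $2\beta_k\max\{2,z_{k+1}\}$. With Lemma~\ref{lem:bisector}, this gives
\begin{equation}\label{eq:frob}
 \norm H_F^2\le\sum_{k=1}^N\big(f_k+\xi_k+2(z_k-2)_+\,\beta_{k-1}\big),
\end{equation}
where $(\cdot)_+$ is the positive part and
\[
 f_k:=y_k^2+\frac{y_kz_k}2+2y_k+2z_k,\qquad
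 \xi_k:=2\Big(1+\frac{z_k}{y_k}\Big)\beta_k^2-\frac{4z_k}{y_k}\beta_k.
\]

Suppose that $z_k\le2$, and write $y=y_k\in[1,2]$. Then $z_k=4-4/y$ and $f_k=y^2+4y+6-8/y$. If $k<N$, then by \eqref{eq:beta}, $\beta_k=ty/2$ for some $0\le t\le\theta_{k+1}\le1$. Using $t\ge t^2$,
\begin{equation}\label{eq:xi}
 \xi_k\le t^2\kappa(y),\qquad\text{where}\quad\kappa(y):=\frac{y^2}2+2y-10+\frac8y.
\end{equation}
The function $\kappa$ is convex with $\kappa(1)=\frac12$ and $\kappa(2)=0$. Thus $\xi_k\le\theta_{k+1}^2/2$, and we charge this amount to index $k+1$. Since $\xi_N=0$, we obtain $16\tr H-\norm H_F^2\ge\sum_kg_k$, where
\[
 g_k:=16y_k-f_k-\frac{\theta_k^2}2-
 \begin{cases}0&\text{if }z_k\le2,\\ \xi_k+2(z_k-2)\beta_{k-1}&\text{if }z_k>2.\end{cases}
\]
We show that $g_k\ge77/6$ for every $k$.

\step{Case 1: $z_k\le2$.}
Here $g_k=12y-\frac98y^2-6+8/y$. Its derivative in $y$ is concave and is positive at $y=1$ and $y=2$. So the minimum is at $y=1$, where $g_k=103/8>77/6$.

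\step{Case 2: $z_k>2$.}
Now $k\ge2$, $w_k=w_{k-1}$, and $y_k=z_k=2+u$, with $0<u\le2$ by Lemma~\ref{lem:weights}. Thus
\[
 g_k=\frac{35}2+6u-\frac32u^2-\Pi,\qquad\text{where}\quad\Pi:=4\beta_k(\beta_k-1)+2u\beta_{k-1}.
\]
Let $r=\sqrt{w_k}\,\norm{x_k}$. From \eqref{eq:beta}, $x_{k-1}=s_{k-1}+x_k$, and $y_{k-1}\le4$,
\[
 2\beta_{k-1}\le-2w_k\ip{s_{k-1}}{x_k}-r^2\le4r-r^2\le4.
\]
If $\beta_k\le1$, it follows that $\Pi\le4u$. If $\beta_k>1$, then $k<N$ and \eqref{eq:beta} gives $2\beta_k\le2+u-r^2$. Maximizing over $r$ and then using $u\le2$,
\[
 \Pi\le(2+u)(u-r^2)+u(4r-r^2)\le u^2+2u+\frac{2u^2}{u+1}\le\frac{16u}3.
\]
Either way, $g_k\ge\frac{35}2+\frac23u-\frac32u^2$. This concave function has minimum $77/6$ on $[0,2]$.

\step{The One-Sided Bound.}
We have shown that
\begin{equation}\label{eq:gain}
 16\tr H-\norm H_F^2\ge77N/6.
\end{equation}
By \eqref{eq:trace}, $N\le384d/77<5d$. Hence the length $N+1$ is at most $5d$.

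\step{The Two-Sided Bound.}
In an SAS, $\ell_k\le\ell_{k-1}$. So $z_k\le y_{k-1}$, and by induction $z_k\le2$ for all $k$. By \eqref{eq:frob} and \eqref{eq:xi}, index $k$ contributes to $11\tr H-\norm H_F^2$ at least the smaller of
\[
 11y-f_k=7y-y^2-6+\frac8y\qquad\text{and}\qquad 11y-f_k-\kappa(y)=4+5y-\frac32y^2.
\]
Both are at least $15/2$ on $[1,2]$. For the second, check the endpoints. For the first, put $v=y-\frac43\le\frac23$ and observe that
\[
 y\Big(7y-y^2-6+\frac8y-\frac{15}2\Big)=\frac2{27}-\frac v6+(3-v)v^2\ge\frac2{27}-\frac v6+2v^2>0.
\]
Now \eqref{eq:trace} with $c=11$ gives $N\le121d/30$.
\end{proof}

We record a consequence for Section~\ref{sec:aspect}. By Lemma~\ref{lem:weights}, $\sum_ks_ks_k^T/\ell_k\preceq H$ and $\tr H\le4N$. So by \eqref{eq:gain}, every one-sided SAS with $N$ steps satisfies
\begin{equation}\label{eq:unitframe}
 \Big\|\sum_{k=1}^Ns_ks_k^T/\ell_k\Big\|_F^2\le64N.
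\end{equation}

\subsubsection{Proof of the Weighted Bisector Bound}

For real numbers $\Lambda_1,\ldots,\Lambda_N$, put $\Lambda_0=0$ and $\lambda_j=\Lambda_j-\Lambda_{j-1}$. Summation by parts in \eqref{eq:gram} gives
\[
 \sum_{i<j}\Lambda_i\ip{s_i}{s_j}=-\tfrac12\Lambda_{j-1}\ell_j-\sum_{i<j}\lambda_i\delta_{ij}
\]
for each $j$, and therefore
\begin{equation}\label{eq:master}
 0\le\Big\|\sum_j\Lambda_js_j\Big\|^2=\sum_j\Lambda_j\lambda_j\ell_j-2\sum_{i<j}\lambda_i\Lambda_j\delta_{ij}.
\end{equation}
The lemma follows from a single choice of $\Lambda$, designed to make the first sum telescope.

\begin{proof}[Proof of Lemma~\ref{lem:bisector}]
Fix $k$, and let $c_j=w_j\delta_{kj}\ge0$ for $j>k$. Define $q_k,\ldots,q_N$ and $A_k,\ldots,A_N$ by
\[
 q_N=0,\quad q_{j-1}=\tau_j(c_j+q_j),\qquad A_k=1-\beta_k,\quad A_j=A_{j-1}+c_j.
\]
All $q_j$ are nonnegative, and $q_k=\beta_k$. Take $\Lambda_j=0$ for $j<k$ and $\Lambda_j=A_j+q_j$ for $j\ge k$, so that $\Lambda_k=\lambda_k=1$. For $j>k$, writing $P=c_j+q_j$, we have
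\[
 \Lambda_j=A_{j-1}+P,\qquad\Lambda_{j-1}=A_{j-1}+\tau_jP,\qquad\lambda_j=(1-\tau_j)P\ge0.
\]
So all terms of the double sum in \eqref{eq:master} are nonnegative. Keeping those with $i=k$,
\begin{equation}\label{eq:certificate}
 0\le\ell_k+\sum_{j>k}\left(\Lambda_j\lambda_j\ell_j-2\Lambda_j\delta_{kj}\right).
\end{equation}
Comparing coefficients of $P^2$ and $A_{j-1}P$ with the help of \eqref{eq:weights},
\[
 \Lambda_j\lambda_j\ell_j=\frac{\Lambda_j^2-A_{j-1}^2}{w_j}-\frac{\Lambda_{j-1}^2-A_{j-1}^2}{w_{j-1}}
 =\Theta_j-\Theta_{j-1}+(2A_j-c_j)\delta_{kj},
\]
where $\Theta_j:=(\Lambda_j^2-A_j^2)/w_j$. Substitute this into \eqref{eq:certificate}. Since $A_j\le\Lambda_j$ and $\Theta_N=0$, we get $0\le\ell_k-\Theta_k-B_k$. Multiplying by $w_k$ finishes the proof, as $w_k\Theta_k=\beta_k(2-\beta_k)$.
\end{proof}

\section{Optimal Balance for Subexponential Aspect Ratio}\label{sec:aspect}

Given Lemma~\ref{lem:layered}, it remains to show that a layered sequence with long runs uses almost a full dimension per point.

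\begin{proposition}[Layered Length Bound]\label{prop:layered}
For every $\eps\in(0,1)$ there is an integer $b=O(\eps^{-10})$ such that every $(K,b)$-layered one-sided SAS in $\R^d$ has length at most $(1+\eps)d+2b^{11}K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:aspect}]
Lemma~\ref{lem:layered} and Proposition~\ref{prop:layered} give $1/\alpha(X)\le(1+\eps)d+(2b^{11}+35)K$, where $K=O(b\log(2\Delta(X)))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For $0\le k\le d$, consider
\[
 e_1,\ldots,e_{d-k},\quad 2^{-1}e_{d-k+1},\,-2^{-2}e_{d-k+1},\ \ldots,\ 2^{1-2k}e_d,\,-2^{-2k}e_d.
\]
The norms are non-increasing, and all pairs are orthogonal except those of the form $(x,-x/2)$. The two points of such a pair are at distance $\frac32\norm x$. Each is farther than this from all points before the pair, and closer than this to all points after it. So the sequence is an SAS of length $d+k$. Its aspect ratio is at most $2\cdot4^k$, and equals $1$ if $k=0$ and $d\ge2$.

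If $\log\Delta_d=o(d)$, combine the case $k=0$ with Theorem~\ref{thm:aspect}, letting $\eps\to0$. Otherwise, for infinitely many $d$ we may take $k\ge cd$, with $c>0$ fixed.
\end{proof}

\subsection{Upper Bound for Layered Sequences}

Fix an integer $b\ge2$ and a $(K,b)$-layered one-sided SAS. Delete fewer than $b^6$ points from each run so that its size is a multiple of $b^6$, and drop empty runs. Call the resulting sequence $(x_1,\ldots,x_n)$, and translate it so that $x_n=0$. If $n<b^{11}K$, the bound of Proposition~\ref{prop:layered} already holds. So we assume for the rest of this section that
\begin{equation}\label{eq:long}
 K\le n/b^{11}.
\end{equation}
All constants hidden by $O(\cdot)$ are absolute.

Run $r$ has size $m_r$, scale $\sigma_r$, and centroid $\bar x_r$. Let $\sigma(i)$ be the scale of the run containing $x_i$. Call step $j$ \emph{inner} if $x_j$ and $x_{j+1}$ are in the same run. With $\delta_{ij}$ as in Section~\ref{sec:length}, let $\Psi$ be the nonnegative matrix with a row for each point $i$, a column for each inner step $j$, and entries
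\[
 \Psi_{ij}:=\frac{\delta_{ij}}{\sigma(i)\sigma(j)}\quad\text{if }i<j,\qquad\Psi_{ij}:=0\quad\text{otherwise}.
\]
This matrix would vanish if the runs were regular simplices in suitable orthogonal positions. The next lemma says that it is always negligible for the purpose of bounding rank.

\begin{lemma}[Weak Interaction of Runs]\label{lem:psi}
We can write $\Psi=\Psi_1+\Psi_2$ with $\rank\Psi_1=O(n/b)$ and $\norm{\Psi_2}_F^2=O(n/\sqrt b)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:layered}]
Let $\Gamma$ be the Gram matrix of the vectors $s_j/\sigma(j)$, over inner steps $j$. Their squared norms are $1+O(1/b)$. For inner $k,j$, put $\Phi_{kj}=\Psi_{k+1,j}-\Psi_{kj}$. By \eqref{eq:gram},
\[
 \Gamma=\Gamma_0+\Phi+\Phi^T+Z_0.
\]
Here $\Gamma_0$ has one $(m_r-1)\times(m_r-1)$ diagonal block per run, with $1$ on the diagonal and $-\frac12$ next to it, and $Z_0$ is tridiagonal with entries $O(1/b)$. The matrix $\Phi$ is $\Psi$ multiplied on the left by a matrix of operator norm at most $2$. Since $\rank\Gamma\le d$, Lemma~\ref{lem:psi} gives
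\[
 \Gamma_0=Y+Z,\qquad\rank Y\le d+O(n/b),\qquad\norm Z_F^2=O(n/\sqrt b).
\]

The eigenvalues of block $r$ are $1-\cos(\pi i/m_r)\ge2(i/m_r)^2$ for $1\le i<m_r$. Let $\gamma=b^{-1/10}$, and let $U$ be spanned by the eigenvectors of $\Gamma_0$ with eigenvalue at least $2\gamma^2$. Then $\dim U\ge n-K-\gamma n$. Every $v\in U\cap\ker Y$ has $\norm{Zv}\ge2\gamma^2\norm v$, so this subspace has dimension at most $\norm Z_F^2/(4\gamma^4)=O(\gamma n)$. Using \eqref{eq:long}, we conclude that $n\le d+O(\gamma n)$. For a suitable $b=O(\eps^{-10})$, this means $n\le(1+\eps)d$. Adding back at most $b^6K$ deleted points completes the proof.
\end{proof}

\subsubsection{Proof of the Weak Interaction Lemma}

We use two simple facts. First, for $i<j$,
\begin{equation}\label{eq:E}
 E_{ij}:=\tfrac12\norm{x_j}^2-\ip{x_i}{x_j}=\sum_{l=j}^{n-1}\delta_{il}\ge0.
\end{equation}
Second, $\norm{x_i}\le4\sigma(i)$ for all $i$. Indeed, if step $i$ is inner then $\norm{x_i}\le\norm{s_i}\le2\sigma(i)$, and the last point of a run is within $2\sigma(i)$ of its predecessor.

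Cut the points of each run into $b^6$ equal intervals. Call the first $b^5$ of them \emph{early}. For each other interval, the inner steps starting in it form a \emph{window} (empty windows are ignored). Let $J$ be a window of run $t$, leading from $x_f$ to $x_g$. For $r<t$, define the affine function
\[
 T_{rJ}(a):=\frac{\norm{a-x_f}^2-\norm{a-x_g}^2}{2\sigma_r\sigma_t}.
\]
If $x_i$ is in run $r$, then $T_{rJ}(x_i)=\sum_{j\in J}\Psi_{ij}$. In particular, $T_{rJ}$ is nonnegative on the convex hull of run $r$. Setting $u_J=(x_f-x_g)/\sigma_t$, we have $\norm{u_J}\le2$ and
\begin{equation}\label{eq:affine}
 T_{rJ}(a)-T_{rJ}(a')=\ip{a'-a}{u_J}/\sigma_r.
\end{equation}
In sums involving $T_{rJ}$, the index $J$ ranges over windows of runs after $r$.

\begin{lemma}[Continuity of Window Sums]\label{lem:holder}
For $a,a'$ in the convex hull of run $r$,
\[
 \sum_J\big(T_{rJ}(a)-T_{rJ}(a')\big)^2=O\big(\norm{a-a'}/\sigma_r\big).
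\]
\end{lemma}
\begin{proof}
Rescale so that $\sigma_r=1$. For $h\ge0$, let \emph{class} $h$ consist of the runs $t>r$ with $2^{-h-1}<\sigma_t\le2^{-h}$. We ignore empty classes. For $v\in\R^d$, let $\nu_h(v)$ be the maximum of $2^h|\ip v{x_j}|$ over points $x_j$ of class $h$. We claim that
\begin{equation}\label{eq:bessel}
 \sum_h\nu_h(v)^2\le64\norm v^2.
\end{equation}
Let $p_h=2^hx_j$ for a maximizing $x_j$. Then $\norm{p_h}\le4$, and \eqref{eq:E} gives $\ip{p_h}{p_{h'}}\le8\cdot2^{h-h'}$ for $h<h'$. So $\norm{\sum_hc_hp_h}^2\le32\norm c^2$ for every nonnegative vector $c$. Taking $c_h=(\ip v{p_h})_+$, we get $\norm c^2=\ip v{\sum_hc_hp_h}\le\sqrt{32}\norm v\norm c$, so $\norm c^2\le32\norm v^2$. Adding the same bound for $-v$ proves \eqref{eq:bessel}.

By \eqref{eq:affine}, every window $J$ of class $h$ has $|T_{rJ}(a)-T_{rJ}(a')|\le4\nu_h(a-a')$. If $x_j$ is the first point of the class, then taking convex combinations in \eqref{eq:E} gives
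\[
 \sum_{J\text{ in class }h}T_{rJ}(a)\le2^{h+1}\left(\tfrac12\norm{x_j}^2-\ip a{x_j}\right)\le16\cdot2^{-h}+2\nu_h(a),
\]
and likewise for $a'$. As $|T_{rJ}(a)-T_{rJ}(a')|\le T_{rJ}(a)+T_{rJ}(a')$, the sum in the lemma is at most
\[
 \sum_h4\nu_h(a-a')\left(32\cdot2^{-h}+2\nu_h(a)+2\nu_h(a')\right).
\]
This is $O(\norm{a-a'})$ by Cauchy--Schwarz, \eqref{eq:bessel}, and $\norm a,\norm{a'}\le4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Write $\bar T_{rJ}=T_{rJ}(\bar x_r)$ for the mean of $T_{rJ}$ over run $r$. We bound these means, then the fluctuations around them, and finally decompose $\Psi$.

\step{Bounding the Means.}
For $r<t$, let $\bar E_{rt}$ be the average of $E_{ij}/(\sigma_r\sigma_t)$ over $i$ in run $r$ and $j$ in run $t$. By \eqref{eq:E},
\[
 0\le\Big\|\sum_r\frac{\sqrt{m_r}}{\sigma_r}\,\bar x_r\Big\|^2
 \le16n+2\sum_{r<t}\sqrt{m_rm_t}\left(8(1+1/b)^{r-t}-\bar E_{rt}\right).
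\]
Since $\sum_{r<t}\sqrt{m_rm_t}\,(1+1/b)^{r-t}\le bn$, we obtain $\sum_{r<t}\sqrt{m_rm_t}\,\bar E_{rt}\le16bn$.

The early points make up a $1/b$ fraction of run $t$, and they precede all of its windows. So \eqref{eq:E} also shows that $\sum_{J\text{ in run }t}\bar T_{rJ}\le b\bar E_{rt}$. Bounding a minimum by a geometric mean,
\begin{equation}\label{eq:means}
 \sum_{r<t}\ \sum_{J\text{ in run }t}\min\Big\{\frac{m_t}{b^6},\ m_r\bar T_{rJ}^2\Big\}
 \le\sum_{r<t}\frac{\sqrt{m_rm_t}}{b^3}\cdot b\bar E_{rt}\le\frac{16n}b.
\end{equation}

\step{Bounding the Fluctuations.} We claim that
\begin{equation}\label{eq:fluct}
 \sum_r\ \sum_{i\text{ in run }r}\ \sum_J\big(T_{rJ}(x_i)-\bar T_{rJ}\big)^2=O(n/\sqrt b).
\end{equation}
Cut each run into blocks of $b$ consecutive points, and let $a_i$ be the centroid of the block containing $x_i$. We pass from $\bar x_r$ to $x_i$ by way of $a_i$.

If $c$ is a coefficient vector on run $r$ with sum zero, then
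\[
 \Big\|\sum_lc_lx_l\Big\|^2=-\frac12\sum_{l,l'}c_lc_{l'}\norm{x_l-x_{l'}}^2\le\frac{\sigma_r^2}2\Big(\norm c^2+\frac3b\norm c_1^2\Big).
\]
For $a_i-\bar x_r$ we have $\norm c^2\le1/b$ and $\norm c_1\le2$, so $\norm{a_i-\bar x_r}=O(\sigma_r/\sqrt b)$. By Lemma~\ref{lem:holder}, the terms $(T_{rJ}(a_i)-\bar T_{rJ})^2$ sum to $O(n/\sqrt b)$.

Next, $x_i-a_i$ is a combination of the steps inside its block, with coefficients in $[-1,1]$. By \eqref{eq:affine} and Cauchy--Schwarz, the terms $(T_{rJ}(x_i)-T_{rJ}(a_i))^2$ sum to at most
\[
 b^2\tr(QQ')\le b^2\norm Q_F\norm{Q'}_F,\qquad\text{where}\quad
 Q=\sum_{j\text{ inner}}\frac{s_js_j^T}{\sigma(j)^2},\quad Q'=\sum_{\text{all }J}u_Ju_J^T.
\]
By \eqref{eq:unitframe}, $\norm Q_F^2=O(n)$. The endpoints of all windows form a one-sided SAS with at most $2b^6K$ points, in which each window is a single step. Applying \eqref{eq:unitframe} to it gives $\norm{Q'}_F^2=O(b^6K)$. So these terms sum to $O(b^5\sqrt{nK})$, which is $O(n/\sqrt b)$ by \eqref{eq:long}. This proves \eqref{eq:fluct}.

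\step{The Decomposition.}
For a run $r$ and a window $J$ of a later run $t$, consider the submatrix of $\Psi$ with rows in run $r$ and columns in $J$. Call it \emph{heavy} if $m_r\bar T_{rJ}^2>m_t/b^6$, and \emph{light} otherwise.

Let $\Psi_1$ consist of the heavy submatrices and the $n/b$ columns of steps that start at early points. A heavy submatrix has at most $m_t/b^6$ columns. So \eqref{eq:means} gives $\rank\Psi_1\le17n/b$.

The remainder $\Psi_2$ consists of the light submatrices and of entries with $i$ and $j$ in the same run. By nonnegativity, a light submatrix has squared Frobenius norm at most
\[
 \sum_{i\text{ in run }r}T_{rJ}(x_i)^2=m_r\bar T_{rJ}^2+\sum_{i\text{ in run }r}\big(T_{rJ}(x_i)-\bar T_{rJ}\big)^2.
\]
These quantities total $O(n/\sqrt b)$ by \eqref{eq:means} and \eqref{eq:fluct}. In each row, the same-run entries are nonnegative and telescope to at most $((1+1/b)^2-1)/2$. They contribute a further $O(n/b^2)$.
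\end{proof}

\section{SAS Lower Bounds Beyond \texorpdfstring{$2d+1$}{2d+1}}

We finish by proving Theorem~\ref{thm:lower}. Call $P=(p_1,\ldots,p_m)$ a \emph{piece} if $(p_1,\ldots,p_m,0)$ is a strict SAS. Its \emph{steps} are the vectors $p_j-p_{j+1}$ for $1\le j\le m$, where $p_{m+1}=0$. For example, any single nonzero vector is a piece, and is its own step. Pieces can be joined at widely separated scales under a sign condition.

\begin{lemma}[Joining Pieces]\label{lem:join}
Let $P_1,\ldots,P_k$ be pieces. Suppose that whenever $g<h$, each point of $P_g$ has nonpositive inner product with each step of $P_h$. Then there are $\eps_1,\ldots,\eps_k>0$ such that the concatenation of $\eps_1P_1,\ldots,\eps_kP_k$ is a piece.
\end{lemma}
\begin{proof}
By joining pieces from the front, it suffices to treat two pieces $(p_i)$ and $(q_j)$. Scale the second by a small $\eps>0$, and regard the origin as its last point. Consider an inequality of Definition~\ref{def:sas} on three distinct points.

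If at most one of them is of the form $\eps q_j$, the inequality is strict at $\eps=0$, and hence for small $\eps$. If all three are, it holds by assumption. Suppose that exactly two are. If one of those two is the base point, the inequality is clear for small $\eps$. Otherwise the base point is some $p_i$, and for $j<j'$,
\[
 \norm{p_i-\eps q_j}^2-\norm{p_i-\eps q_{j'}}^2
 =\eps^2\left(\norm{q_j}^2-\norm{q_{j'}}^2\right)-2\eps\ip{p_i}{q_j-q_{j'}}>0.\qedhere
\]
\end{proof}

Our sequence in $\R^{27}$ begins with $27$ points of a nearly regular simplex. These confine all later steps to a cone, which is wide enough to contain two vectors at an angle above $150^\circ$. That lets us place three more points in a single plane, while still placing one in each remaining dimension.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Index $28$ coordinates by $\{o,z\}\cup A\cup B$, where $|A|=|B|=13$. Put $\omega=1.01$ and use the inner product
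\[
 \ip fg=\omega f[o]g[o]+\sum_{k\ne o}f[k]g[k].
\]
The orthogonal complement $V$ of the all-ones vector $\one$ is isometric to $\R^{27}$. Let $C\subseteq V$ be the convex cone of vectors $f$ with $f[o]\le f[k]$ for all $k$.

\step{The Simplex.}
For $k\ne o$, let $v_k=e_o/\omega-e_k\in V$. Then $\ip{v_k}f=f[o]-f[k]\le0$ for all $f\in C$. The angle between any two of these $27$ vectors has cosine $c=1/(1+\omega)<1/2$. Rescale them to have strictly decreasing lengths $\rho_k$, all sufficiently close to $1$. The squared distance $\rho_k^2+\rho_l^2-2c\rho_k\rho_l$ is then strictly increasing in $\rho_l$ and larger than $\rho_k^2$. So the rescaled vectors form a piece, which may precede any pieces whose steps lie in $C$.

\step{Three Points in a Plane.}
Let $u_A$ and $u_B$ be the projections onto $V$ of the indicator vectors $\one_A$ and $\one_B$:
\[
 u_A=\one_A-\tfrac{13}{28.01}\one,\qquad u_B=\one_B-\tfrac{13}{28.01}\one.
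\]
Both lie in $C$. The angle $\varphi$ between them has cosine $-13/15.01$. Since $4\cdot13^2=676>675.9003=3\cdot15.01^2$, we have $150^\circ<\varphi<180^\circ$. Use polar angles in their plane, with $u_A$ at angle $0$ and $u_B$ at angle $\varphi$. The sector between them lies in $C$.

Let $q_2$ be the unit vector at angle $0$. Let $q_1$ have angle $\varphi-90^\circ\in(60^\circ,90^\circ)$ and length slightly above $1$. Then $\norm{q_1-q_2}>\norm{q_1}>\norm{q_2}$, so $(q_1,q_2)$ is a piece. As $\norm{q_1}\to1$, the angle of $q_1-q_2$ tends to $45^\circ+\varphi/2<\varphi$. Thus we can arrange that both steps lie in $C$. The next piece is the single vector $u_B$, which satisfies $\ip{q_1}{u_B}=0$ and $\ip{q_2}{u_B}<0$.

\step{The Other $25$ Dimensions.}
Let $p=\omega e_z-e_o$. For $a\in A$ and $b\in B$, let $g_a=13e_a-\one_A$ and $g_b=13e_b-\one_B$. Fix $b^*\in B$ and define
\[
 f_a=g_a+p+\tfrac15g_{b^*}\quad(a\in A),\qquad f_b=g_b+p\quad(b\in B\setminus\{b^*\}).
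\]
These $25$ vectors are orthogonal to $\one$, $\one_A$, and $\one_B$. So they lie in $V$ and are orthogonal to the plane above. They lie in $C$, since their $o$-coordinate is $-1$ and no coordinate is smaller. We have $\norm p^2=2.0301$, $\norm{g_{b^*}}^2=156$, and $\ip{g_a}{g_{a'}}=\ip{g_b}{g_{b'}}=-13$ for $a\ne a'$ and $b\ne b'$. Therefore
\begin{align*}
 \ip{f_a}{f_{a'}}&=-13+2.0301+6.24<0,\\
 \ip{f_b}{f_{b'}}&=-13+2.0301<0,\\
 \ip{f_a}{f_b}&=2.0301-2.6<0.
\end{align*}
Take each of these vectors as a piece. Lemma~\ref{lem:join} now yields a piece with $27+2+1+25=55$ points in $\R^{27}$.

\step{General $d$.}
Split $\R^d$ into $\lfloor d/27\rfloor$ copies of $\R^{27}$ and fewer than $27$ lines, all mutually orthogonal. Put the piece just constructed in each copy, and the piece $(e,-e/2)$ on each line, where $e$ is a unit vector. Lemma~\ref{lem:join} joins these into a piece with $2d+\lfloor d/27\rfloor$ points. Appending the origin gives the required strict SAS.
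\end{proof}

\end{document}
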